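\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\db}{\bar d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\home}{\mathrm{home}}

\title{Decremental Distance Oracles for Directed Graphs with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted directed graph, the \emph{roundtrip distance} between $u$ and $v$ is $d(u,v)+d(v,u)$. We give the first decremental data structure that approximates all roundtrip distances of a general directed graph within a constant factor in close-to-linear total time. For every integer $k\ge 2$ it has stretch $O(k^2\log k)$, expected total update time $mn^{1/k+o(1)}\log W$ and query time $O(\log\log(nW))$, where $W$ is the largest weight. Its answers are always correct, and the time bound holds against an \emph{adaptive} adversary. The best previous bound for constant stretch came from maintaining all one-way distances, and was about $mn$.

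Against an oblivious adversary the stretch improves to $O(k\log k)$. This matches, up to $n^{o(1)}$ factors in the time, the \emph{static} tradeoff of [Chechik, Liu, Rotem and Sidford, STOC'20]. We also obtain the same bounds for maintaining the girth of a directed graph.

Our algorithm is a black-box reduction to decremental single-source distances. Its main component is a way of certifying that a large vertex set has small diameter by random samples that the adversary cannot find. It uses no expanders, flows or hopsets.
\end{abstract}

\section{Introduction}

In a weighted directed graph $G=(V,E,w)$, the \emph{roundtrip distance} $r(u,v)=d(u,v)+d(v,u)$ is the length of a shortest closed walk through $u$ and $v$. A \emph{roundtrip distance oracle} of \emph{stretch} $\alpha$ is a data structure that, given $u$ and $v$, returns a number between $r(u,v)$ and $\alpha\cdot r(u,v)$. In an undirected graph $r=2d$, and this is the usual notion of a distance oracle \cite{TZ05}.

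Roundtrip distances were introduced by Cowen and Wagner \cite{CW04}. They are the standard setting for spanners, routing and girth approximation in directed graphs \cite{RTZ08,PRSTV18,CLRS20}. One-way distances behave very differently, since approximating them within any finite factor includes all-pairs reachability. An oracle for one-way distances with the bounds of this paper would multiply Boolean matrices in $O(n^{2+\epsilon})$ time for every $\epsilon>0$.

We study the \emph{decremental} setting, in which edges are deleted one at a time. For undirected graphs and an oblivious adversary this setting is well understood. Improving on Chechik \cite{Che18}, {\L}\k{a}cki and Nazari \cite{LN22} maintain distances with stretch $(2k-1)(1+\epsilon)$ in total time $\tilde O(mn^{1/k})$ for constant $k$, essentially the cost of building the Thorup--Zwick oracle once. Their algorithm has two restrictions. First, its hopsets and clusters rely on the symmetry of distances. Second, it relies on random centers, which an adversary who sees the answers can locate and disconnect. They raise the removal of the randomness as an open problem, because algorithms that use an oracle as a subroutine choose their deletions adaptively.

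The second restriction has been removed for undirected graphs using expanders \cite{Chu21,BPS21,HLS24}. For total time $m^{1+1/k}$, the best stretch in these works is $2^{\mathrm{poly}(k)}$ \cite{HLS24}. For general directed graphs, to the best of our knowledge, the only known way to get constant stretch was to maintain all one-way distances. This takes $\tilde O(mn\log W)$ time against an oblivious adversary \cite{Ber16} and $m^{1+o(1)}n\log W$ time deterministically \cite{CLMW26}. Our main result removes both restrictions at once, with a stretch that is polynomial in $k$.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with $n$ vertices, $m\ge n$ edges and integer weights in $[1,W]$, $W\ge2$, subject to edge deletions. For every integer $k\ge2$ we can maintain a roundtrip distance oracle of stretch $O(k^2\log k)$ and worst-case query time $O(\log\log(nW))$. The stretch bound holds with probability $1$. The expected total update time is $mn^{1/k+o(1)}\log W$, even against an adaptive adversary.
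\end{theorem}

Taking $k$ constant gives constant stretch in time $O(mn^{\rho}\log W)$ for any fixed $\rho>0$. Letting $k$ grow slowly gives almost-linear time for any stretch that tends to infinity.

\paragraph{Discussion of limitations.}
We do not reach the stretch $2k-1$ that is possible in undirected graphs against an oblivious adversary. A factor $\log k$ is inherited from the static algorithm of \cite{CLRS20}, and a factor $k$ is the price of adaptivity. The oracle reports distances but not paths, and it is randomized. In these two respects it is weaker than the undirected oracle of \cite{HLS24}, which also supports insertions.

\subsection{Further Results and Applications}

\paragraph{Oblivious adversaries.}
If the deletions are fixed in advance, one component of our algorithm can be replaced by a much simpler one, and we recover the static tradeoff of \cite{CLRS20}.

\begin{theorem}\label{thm:obl}
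Against an oblivious adversary, Theorem~\ref{thm:main} holds with stretch $O(k\log k)$.
\end{theorem}

\paragraph{Directed girth.}
The girth is the length of a shortest directed cycle. Statically, it can be approximated within $O(k\log k)$ in $\tilde O(m^{1+1/k})$ time \cite{CLRS20}. We show that a comparable approximation can be maintained over a whole deletion sequence in about the same time.

\begin{theorem}\label{thm:girth}
In the setting of Theorem~\ref{thm:main}, we can maintain an $O(k^2\log k)$-approximation of the girth against an adaptive adversary, and an $O(k\log k)$-approximation against an oblivious adversary, in expected total time $mn^{1/k+o(1)}\log W$.
\end{theorem}

\paragraph{Recent developments.}
Cui, Li, Miao and Wang \cite{CLMW26} recently solved decremental \emph{single-source} distances in directed graphs in almost-linear time. Theirs is the only dynamic graph algorithm we use, and we use it as a black box. Our contribution is the step from one source to all pairs at a cost of $n^{1/k}$ rather than $n$. Static all-pairs roundtrip distances with small stretch are studied by Chechik and Lifshitz \cite{CL26}, and decremental near-additive distances in undirected graphs by Koveshi, Roditty and Sapir \cite{KRS26}.

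\subsection{Preliminaries and Notation}

We write $d_H(u,v)$ for the distance from $u$ to $v$ in $H$, and $G[X]$ for the subgraph of the current graph induced by $X$. For a set $A$, $d(x,A)$ and $d(A,x)$ are the distances to and from its closest member. It is convenient to work with the metric
\[
\db_H(u,v)=\max\{d_H(u,v),d_H(v,u)\},
\]
which is within a factor $2$ of the roundtrip distance. Graphs have no self-loops.

An \emph{adaptive} adversary chooses each deletion and query after seeing all previous answers. It does not see the random bits or the running time. An \emph{oblivious} adversary fixes the deletions in advance. We assume that a geometric random variable with a given parameter can be sampled in polylogarithmic time.

\begin{theorem}[{\cite[Theorem 1.1]{CLMW26}}]\label{thm:sssp}
Let $G$ be a directed graph with $m\ge n$ edges, integer weights in $[1,W]$ and a source $s$, subject to edge deletions, and let $0<\epsilon\le1$. There is a deterministic data structure that explicitly maintains estimates $d_G(s,v)\le\tilde d(v)\le(1+\epsilon)d_G(s,v)$ for all $v$, in total time $m^{1+o(1)}\epsilon^{-1}\log W$.
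\end{theorem}

We use the following immediate consequence, proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:set}
Let $H$ have at most $n\le N$ vertices, $O(n)$ edges and integer weights in $[1,N^{O(1)}]$, and let $N^{-O(1)}\le\epsilon\le1$. Suppose that edges are deleted from $H$ and vertices are removed from a set $A$. We can deterministically and explicitly maintain estimates of $d_H(x,A)$ and $d_H(A,x)$ for all $x$, each between the true value and $1+\epsilon$ times it, in total time $nN^{o(1)}/\epsilon$.
\end{lemma}

We also use four standard facts about mutual information $I$ and relative entropy $\KL$, both in nats \cite{CT06}.
\begin{enumerate}[(I1)]
\item $I(Y;\Pi\mid\Omega)\le\E\,\KL(P_{\Pi\mid Y,\Omega}\,\|\,Q_{\Pi\mid\Omega})$ for every conditional distribution $Q$.
\item The relative entropy of two random sequences is the expected sum of the relative entropies of their conditional steps.
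\item If $Y_1,\dots,Y_h$ are independent, then $\sum_j I(Y_j;\Gamma)\le I(Y_1,\dots,Y_h;\Gamma)$.
\item The joint law of $(Y,\Gamma)$ is within total variation distance $\sqrt{I(Y;\Gamma)/2}$ of the product of its marginals.
\end{enumerate}

\section{Overview of Our Algorithms}\label{sec:overview}

Fix a scale $D$. We have to distinguish pairs at roundtrip distance at most $D$ from pairs that are much farther apart. Throughout the overview the graph has bounded degree, $b=n^{1/k}$, and overheads of $b^{O(1)}$ are acceptable. We first recall the static construction, then make it decremental, and finally explain how to withstand an adaptive adversary.

\subsection{Static Cover of \cite{CLRS20}}

Chechik et al.\ sample $\tilde O(b)$ vertices and compute distances to and from each of them. This takes care of every vertex whose roundtrip ball is large, that is, has about $n/b$ vertices. From any other vertex they grow an out-ball, discarding vertices whose distances to the samples differ too much from those of the center. This filter keeps the ball below size $n/b$. Following Seymour \cite{Sey95}, they stop when the growth of the ball is small compared with how small the ball is. That happens within $O(k\log k)$ steps of length $D$. The ball is then handled recursively, and its interior is deleted.

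\subsection{Warm-up: Oblivious Deletions}

Under deletions, the distances to the samples become outdated. They remain a valid filter, because they still vary little along every surviving short cycle. What can fail is the treatment of the large roundtrip balls. For each such ball $C$, of diameter $\Delta$, we therefore maintain a \emph{core}: a shrinking subset $K\subseteq C$ whose diameter stays small. Vertices close to a core are covered by it. When a vertex is no longer covered, we grow a filtered ball around it, and we add the \emph{current} distances to and from the cores to the filter.

If this ball exceeds size $n/b$, then many of its vertices must have left a core, and we rebuild. A core should lose many vertices only when many pairs in $C$ have really become far apart. Each pair becomes far only once, so there are then $b^{O(1)}$ rebuilds.

Against an oblivious adversary a core is easy to maintain. Pick a random center in $C$ and keep the vertices that are close to it, as in decremental strong connectivity \cite{RZ08}.

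\subsection{Cores against an Adaptive Adversary}

An adaptive adversary learns the center by watching vertices leave the core. It then isolates the center with $O(1)$ deletions and forces a rebuild.

\paragraph{Noise.}
Take $s$ centers instead, and let a vertex leave at a random time, with a rate that depends smoothly on the number of centers near it. Each departure then reveals only $\tilde O(1/s^2)$ bits about a given center. There are up to $n$ departures, so this needs $s\approx\sqrt n$. It is the usual square-root cost of robustness through differential privacy \cite{HKMMS20,BKM22}, and it is far too much.

\paragraph{A hierarchy of samples.}
The key observation is that one single-source computation handles a whole \emph{set} of centers at no extra cost. We use levels $0,1,\dots,k$. Level $0$ is all of $C$. Level $i\ge1$ consists of $s$ \emph{colors}, each with $n/b^i$ random samples, and we run one multi-source computation per color. A sample at level $i$ watches only level $i+1$. It counts the colors that still have a live sample nearby, and dies at a rate determined by this count. Every live vertex is joined to the top level by a chain of $k$ short hops, so the live vertices have diameter $O(k\Delta)$.

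\paragraph{Why the samples stay hidden.}
Give the adversary everything about the levels up to $i$. Level $i+1$ reaches it only through the death times of the $sn/b^i$ samples of level $i$. Together these reveal $\tilde O(n/(sb^i))$ bits about a color. The color consists of $n/b^{i+1}$ independent samples, so a typical one leaks only $\tilde O(b/s)$ bits. Hence $s=b^{O(1)}$ suffices at every level. The adversary may well find some samples, but a typical sample is almost independent of the deletions, and that is all we need.

\paragraph{Technical differences with previous work.}
Maintaining a cover by splitting off balls goes back to Chuzhoy \cite{Chu21}, and the notion of a robust core is from Bernstein, Probst Gutenberg and Saranurak \cite{BPS21}. Both works treat undirected graphs and certify the diameter by embedding expanders. Directed low-diameter decompositions were maintained with random roots in \cite{BPW20}, against an oblivious adversary and with polylogarithmic loss. Our dying rule is a variant of the sparse vector technique \cite{DNRRV09}, and bounding adaptive bias by mutual information follows Russo and Zou \cite{RZ16}. The new ingredients are the hierarchy, which lets noise of scale $n^{O(1/k)}$ absorb $n$ events, and the way cores are combined with outdated filters.

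\section{Decremental Roundtrip Cover}\label{sec:cover}

In this section we prove the following theorem for a single scale. We call a graph \emph{normalized} if it has $N\ge16$ vertices, each incident with at most three edges, and integer weights in $[1,N^{O(1)}]$.

\begin{theorem}\label{thm:scale}
Let $G$ be a normalized directed graph subject to edge deletions, let $D\ge1$, and let $k$ be an integer with $2\le k\le\sqrt{\log_2N}$. We can maintain a data structure that answers a query $(u,v)$ in $O(1)$ time. It answers \textsc{Yes} if $r(u,v)\le D$ and \textsc{No} if $r(u,v)>\alpha D$. The expected total update time is $N^{1+O(1/k)+o(1)}$. Here $\alpha=O(k^2\log k)$ against an adaptive adversary, and $\alpha=O(k\log k)$ against an oblivious one.
\end{theorem}

Throughout the section $b=\lceil N^{1/k}\rceil$. Note that $2^k\le b\le 2N^{1/k}$.

\subsection{Maintaining a core}\label{sec:core}

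Let $H$ be a subgraph of $G$ with at most $n\le N$ vertices, subject to edge deletions. Let $C$ be a nonempty set of its vertices such that initially $\db_H(x,y)\le\Delta$ for all $x,y\in C$. An ordered pair $(x,y)\in C\times C$ is \emph{far} if currently $\db_H(x,y)>\Delta$. For $0<\delta<1$ put
\[
L=\max\{1,\lceil\log_bn\rceil\}\le k,\qquad \zeta=\delta^2/4^{L+2}.
\]

\begin{lemma}\label{lem:core}
There is a randomized algorithm that maintains a shrinking set $K\subseteq C$, may abort, and has the following properties.
\begin{enumerate}[(a)]
\item Unless it has aborted, $\db_H(u,v)\le4L\Delta$ for all $u,v\in K$.
\item Against any adversary that sees $K$, the following holds with probability at least $1-\delta$. The algorithm never aborts, and $|C\setminus K|\le\delta|C|$ whenever at most $\zeta|C|^2$ pairs are far.
\item Its total time is $n\,(b/\zeta)^{O(1)}N^{o(1)}$.
\end{enumerate}
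\end{lemma}

\paragraph{Samples.}
Let $s$ be the smallest positive integer with
\[
s\ge\frac{64\,b\,\ell^2}{\zeta^2},\qquad\text{where }\ \ell=\ln\frac{4s\,b^L(2n+1)}{\zeta},
\]
and put $\lambda=8\ell/s\le1$. Then $s=(b/\zeta)^{O(1)}\log^2N$.

Level $0$ has one \emph{slot} for each vertex of $C$. For $1\le i\le L$, level $i$ has $s$ colors with $b^{L-i}$ slots each, and each of these slots holds an independent uniformly random vertex of $C$. Thus level $i$ has at most $sb^{L-i}$ slots, also for $i=0$, and there are at most $2sb^L$ slots in total. At level $L$ each color has exactly one slot. All slots start out \emph{alive}, and those at level $L$ never die. The set $K$ consists of the vertices whose level-$0$ slot is alive.

For each color of each level $i\ge1$, let $A$ be the set of vertices held by its live slots. We run a separate copy of Lemma~\ref{lem:set} for $A$, with $\epsilon=1$.

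\paragraph{Rounds.}
There is a round $0$ at initialization, and one round after each deletion. Since $H$ has at most $2n$ edges, there are at most $2n+1$ rounds. A round first passes the deletion to all copies of Lemma~\ref{lem:set}. It then does the following for $i=L-1,L-2,\dots,0$.
\begin{enumerate}
\item A color of level $i+1$ becomes \emph{lost} for a vertex $u$ if its estimate of $d_H(u,A)$ or of $d_H(A,u)$ exceeds $2\Delta$. A lost color stays lost. The \emph{count} of a level-$i$ slot is the number of colors of level $i+1$ that are not lost for its vertex.
\item Each live slot of level $i$, with count $c$, dies independently with probability
\[
h(c)=\frac1{1+e^{\lambda(c-5s/8)}} .
\]
\item If a slot of level $i$ with count at most $s/2$ is still alive, abort. Otherwise update the sets $A$ of level $i$, in a fixed order (for $i=0$, update $K$).
\end{enumerate}
By the choice of $\lambda$,
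\begin{equation}\label{eq:tails}
h(c)\le e^{-\ell}\quad\text{for }c\ge3s/4,\qquad\qquad 1-h(c)\le e^{-\ell}\quad\text{for }c\le s/2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:core}(a) and (c)]
After a round without an abort, every live slot below level $L$ has count greater than $s/2$. So its vertex reaches a live slot of the next level within distance $2\Delta$, and is reached from one within distance $2\Delta$. Let $u,v\in K$. Following these hops, $u$ reaches a live slot $y$ of level $L-1$ within distance $2(L-1)\Delta$, and some live slot $y'$ of level $L-1$ reaches $v$ within the same distance. Both counts exceed $s/2$, so some color of level $L$ is lost for neither. Its only slot gives a walk of length at most $4\Delta$ from $y$ to $y'$. Hence $d_H(u,v)\le4L\Delta$, and (a) follows by symmetry.

For (c), the $sL$ copies of Lemma~\ref{lem:set} take $sLnN^{o(1)}$ time. We do not flip a coin for every slot in every round. Instead, whenever the count of a live slot is set or changes, we draw the geometric waiting time until its death and store it in a priority queue. This gives the same distribution. Each count changes at most $s$ times and there are at most $2sb^L\le2sbn$ slots, so this costs $\tilde O(s^2bn)$.
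\end{proof}

\paragraph{The ideal process.}
An adversary is a rule that maps its own random bits and the history of $K$ to the next deletion, or to no deletion. To prove (b) we analyze the \emph{ideal process}, which ignores aborts and runs for exactly $2n+1$ rounds, some possibly without a deletion. The real process agrees with it until the first abort. Let $\sigma$ be the sequence of deletions in the ideal process, together with their rounds. We realize the coin of each slot in each round by an independent uniform number in $[0,1]$.

\begin{claim}\label{clm:hidden}
Fix $1\le j\le L$ and a color of level $j$. Let $z$ be the vertex in a uniformly random slot of this color, and let $U$ be the list of vertices in the slots of level $j-1$. Let $z'$ be a uniformly random vertex of $C$, independent of everything else. Then $(z,\sigma,U)$ and $(z',\sigma,U)$ are within total variation distance $\zeta$.
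\end{claim}

\begin{proof}
Let $Y=(Y_1,\dots,Y_{b^{L-j}})$ be the vertices in the slots of the fixed color. Let $\Pi$ record the outcomes of the coins of level $j-1$, round by round. Let $\Omega$ consist of all the remaining randomness: the adversary's bits, the vertices in all other slots, and the uniform numbers of all levels other than $j-1$. Then $Y$ is independent of $\Omega$.

Consider a round $t$, and let $\Pi_{<t}$ be the part of $\Pi$ before it. The levels below $j-1$ are affected by the higher levels only through the deaths at level $j-1$. By induction on $t$, the history of $K$ before round $t$, and hence the deletions up to and including round $t$, are therefore a function of $(\Omega,\Pi_{<t})$. In particular $(\sigma,U)$ is a function of $(\Omega,\Pi)$.

Next, the levels above $j$ and the other colors of level $j$ evolve as a function of the deletions and $\Omega$. This is because a slot never looks at its own level or at a lower one, and each color has its own deterministic copy of Lemma~\ref{lem:set}. So in round $t$, the count of a level-$(j-1)$ slot is $c'$ or $c'+1$, where $c'$, the contribution of the other colors, is a function of $(\Omega,\Pi_{<t})$.

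Let $Q_{\Pi\mid\Omega}$ be the law of $\Pi$ when each such slot dies with probability $h(c')$. It does not depend on $Y$. A short calculation (Lemma~\ref{lem:kl} in Appendix~\ref{app:omitted}) gives
\[
\KL\big(\Ber(h(c))\,\|\,\Ber(h(c'))\big)\le2\lambda^2h(c)\qquad\text{whenever }|c-c'|\le1 .
\]
For a fixed slot, the expected sum of $h(c)$ over the rounds in which it flips a coin is the probability that it dies, which is at most $1$. Level $j-1$ has at most $sb^{L-j+1}$ slots. By the independence of $Y$ and $\Omega$, (I1) and (I2),
\[
I(Y;\Pi,\Omega)=I(Y;\Pi\mid\Omega)\le2\lambda^2\,sb^{L-j+1}.
\]
By (I3), the average of $I(Y_a;\Pi,\Omega)$ over the $b^{L-j}$ slots $a$ is at most
\[
2\lambda^2sb=\frac{128\,\ell^2b}{s}\le2\zeta^2 .
\]
The claim follows from (I4) and the concavity of the square root.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}(b)]
An abort requires some slot to survive the first round in which it is alive with count at most $s/2$. By \eqref{eq:tails} this has probability at most $2sb^Le^{-\ell}\le\delta/2$.

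Let $t^*$ be the last round of the ideal process in which at most $\zeta|C|^2$ pairs are far, and let $F$ be the set of pairs that are far in that round. Both are functions of $\sigma$, and $t^*$ exists because no pair is far in round $0$. Let $\pi_i$ be the probability that a uniformly random slot of level $i$ is dead at the end of round $t^*$. Then $\pi_L=0$. We bound $\pi_i$ in terms of $\pi_{i+1}$.

Choose a random slot of level $i$ and let $u$ be its vertex. For each color $a$ of level $i+1$, choose a random slot of that color and let $z_a$ be its vertex. Let $u',z'$ be fresh uniform vertices of $C$. Then
\[
\Pr[(u,z_a)\in F]\ \le\ \Pr[(u,z')\in F]+\zeta\ \le\ \Pr[(u',z')\in F]+2\zeta\ \le\ 3\zeta .
\]
The first step is Claim~\ref{clm:hidden} for level $i+1$. The second is Claim~\ref{clm:hidden} for level $i$, averaged over its colors; for $i=0$ the vertex $u$ is already uniform and independent of $\sigma$. The third step uses $|F|\le\zeta|C|^2$.

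Suppose the slot chosen for color $a$ is alive at the end of round $t^*$ and $(u,z_a)\notin F$. Distances only grow and dead slots stay dead, so in every round up to $t^*$ this slot was alive and $\db_H(u,z_a)\le\Delta$. Both estimates of color $a$ at $u$ were then at most $2\Delta$, so $a$ is not lost for $u$. Hence the expected number of colors lost for $u$ by round $t^*$ is at most $s(\pi_{i+1}+3\zeta)$. By Markov's inequality, the probability that at least $s/4$ are lost is at most $4(\pi_{i+1}+3\zeta)$.

If fewer are lost and the slot of $u$ is dead, then it died while its count exceeded $3s/4$. By \eqref{eq:tails}, the probability that this happens in any round is at most $(2n+1)e^{-\ell}\le\zeta$. Therefore
\[
\pi_i\le4\pi_{i+1}+13\zeta,\qquad\text{and so}\qquad \pi_0\le\tfrac{13}{3}\,4^L\zeta\le\delta^2/2 .
\]
By Markov's inequality, $|C\setminus K|\le\delta|C|$ at the end of round $t^*$ with probability at least $1-\delta/2$. Since $K$ only shrinks, the same then holds in all earlier rounds.
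\end{proof}

\begin{lemma}\label{lem:core-obl}
Against an oblivious adversary, Lemma~\ref{lem:core} holds with $4\Delta$ in place of $4L\Delta$.
\end{lemma}

\begin{proof}
Pick a uniformly random $c\in C$ and apply Lemma~\ref{lem:set} to $\{c\}$ with $\epsilon=1$. Remove a vertex from $K$ as soon as one of its two estimates exceeds $2\Delta$, and never abort. Properties (a) and (c) are clear. The set $F$ above is now independent of $c$. Up to round $t^*$, a vertex $x$ is removed only if $(c,x)\in F$, and the expected number of such $x$ is at most $\zeta|C|\le\delta^2|C|$. Markov's inequality gives (b).
\end{proof}

\subsection{Maintaining the clusters}\label{sec:clusters}

We now describe the data structure of Theorem~\ref{thm:scale}. Put
\[
p=\lceil2k\ln k\rceil,\qquad \rho=2pD,\qquad \Delta=12\rho,\qquad q=\lceil24b\ln(4N)\rceil,\qquad \delta=\frac1{4bq}.
\]
A closed walk in the current graph is \emph{short} if its length is at most $D$. A single vertex counts as a short closed walk.

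A \emph{cluster} is a shrinking vertex set $X$, and $n_X$ denotes its size at creation. Clusters may overlap. Each vertex $u$ points to one cluster $\home(u)$. Initially the only cluster is $V$. We will maintain the following invariant.
\begin{equation}\label{eq:home}
\text{Every short closed walk through $u$ lies in $G[\home(u)]$.}
\end{equation}

\paragraph{Phases.}
Each nonempty cluster $X$ works in phases. Write $n=n_X$. A phase starts as follows.
\begin{enumerate}
\item Set $H:=G[X]$, and let $d_0$ denote distances in $H$ at this moment. During the phase, $H$ receives the edge deletions of $G$ but keeps its vertex set, even when $X$ shrinks.
\item Draw a list $Z$ of $q$ independent uniform vertices of $X$, and run Dijkstra's algorithm to and from each of them. For $z\in Z$ put
\[
\varphi_z(x)=\min\{d_0(x,z),4\rho\},\qquad C_z=\{x:\db_0(x,z)\le6\rho\}.
\]
\item Call $z$ \emph{active} if $|C_z|\ge n/(2b)$. For each active $z$, maintain a core $K_z\subseteq C_z$ in $H$ with parameters $n,\Delta,\delta$ and fresh randomness. We use Lemma~\ref{lem:core}, or Lemma~\ref{lem:core-obl} if the adversary is oblivious.
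\item For each active $z$, maintain estimates of $d_H(x,K_z)$ and $d_H(K_z,x)$ by Lemma~\ref{lem:set} with $\epsilon=1/(8p)$. Truncate them at $4\rho$, and call the results $g_z^+(x)$ and $g_z^-(x)$.
\end{enumerate}
Let $\Phi$ be the family of all the functions $\varphi_z$, $g_z^+$ and $g_z^-$. The first kind is fixed during the phase, while the other two change. An active $z$ \emph{covers} $x$ if $g_z^+(x)\le2\rho$ and $g_z^-(x)\le2\rho$. For each vertex we maintain the list of samples that cover it.

\begin{definition}[Filtered balls]
For $v\in X$ and $i\ge0$, the set $B_i(v)$ consists of the vertices that $v$ reaches in $G[X]$ by a path of length at most $iD$, all of whose vertices $x$ satisfy
\[
|\varphi(x)-\varphi(v)|\le2iD\qquad\text{for all }\varphi\in\Phi .
\]
\end{definition}

Clearly $\{v\}=B_0(v)\subseteq B_1(v)\subseteq\cdots$.

\paragraph{Splitting.}
At the start of a phase, and after each deletion in $H$, we first update the structures above. If a core aborts, we end the phase and start a new one. Otherwise, as long as $X$ contains a vertex $v$ that is not covered, we do the following for $i=0,2,4,\dots,2p-2$.
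\begin{enumerate}[(S1)]
\item If $|B_{i+2}(v)|>n/b$, end the phase and start a new one.
\item Otherwise, if $|B_{i+2}(v)|^{1+1/k}\le|B_i(v)|\cdot n^{1/k}$, \emph{split} $X$ and go on to the next uncovered vertex. To split, create a new cluster $R=B_{i+2}(v)$, called a \emph{child} of $X$. Set $\home(u):=R$ for all $u\in B_{i+1}(v)$ with $\home(u)=X$. Remove the \emph{kernel} $B_i(v)$ from $X$, and start the first phase of $R$.
\end{enumerate}

\begin{lemma}\label{lem:stall}
One of (S1) and (S2) applies for some $i\le2p-2$.
\end{lemma}

\begin{proof}
Suppose not, and put $t_j=\ln(n/|B_{2j}(v)|)$. Since (S2) never applies, $t_j>(1+1/k)t_{j+1}$ for $0\le j<p$. We have $t_0=\ln n\le k\ln b$ and $(1+1/k)^p\ge e^{p/(2k)}\ge k$, so $t_p<\ln b$. Thus $|B_{2p}(v)|>n/b$, and (S1) applies for $i=2p-2$.
\end{proof}

\paragraph{Queries.}
Given $(u,v)$, let $X=\home(u)$ and let $z$ be a sample of $X$ that covers $u$. Answer \textsc{Yes} if $v$ is a vertex of the graph $H$ of $X$, and $g_z^+(v)\le3\rho$ and $g_z^-(v)\le3\rho$. Otherwise answer \textsc{No}. This takes $O(1)$ time if each cluster stores its initial vertex set in a static perfect hash table \cite{FKS84}.

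\subsection{Stretch}\label{sec:stretch}

\begin{lemma}\label{lem:lip}
If $x$ and $y$ lie on a short closed walk in $G[X]$, then $|\varphi(x)-\varphi(y)|\le2D$ for all $\varphi\in\Phi$. A short closed walk in $G[X]$ that meets $B_i(v)$ is contained in $B_{i+1}(v)$.
\end{lemma}

\begin{proof}
The walk is present in $H$, and was present at the start of the phase. So both $d_0(\cdot,z)$ and the current distances to and from $K_z$, truncated at $4\rho$, differ by at most $D$ between $x$ and $y$. Each $g_z^{\pm}$ is at least the corresponding truncated distance, and exceeds it by at most $4\rho/(8p)=D$. This proves the first statement.

For the second, let $x\in B_i(v)$ and $y$ lie on the walk. Extend the path that witnesses $x\in B_i(v)$ along the walk to $y$. The length grows by at most $D$. By the first statement, each new vertex $x'$ satisfies $|\varphi(x')-\varphi(v)|\le2(i+1)D$.
\end{proof}

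\begin{lemma}\label{lem:correct}
Invariant \eqref{eq:home} always holds, and all queries are answered as Theorem~\ref{thm:scale} requires.
\end{lemma}

\begin{proof}
Deletions create no short closed walks, so we only need to consider a split of $X$. Let $\home(u)=X$ before the split, so that all short closed walks through $u$ lie in $G[X]$. If $u\in B_{i+1}(v)$, then they lie in $R=B_{i+2}(v)$ by Lemma~\ref{lem:lip}. If $u\notin B_{i+1}(v)$, then by the same lemma they avoid the kernel $B_i(v)$, so they remain in $G[X]$. This proves \eqref{eq:home}.

In particular $u\in\home(u)$, so a sample $z$ covering $u$ exists once an update has been processed. If $r(u,v)\le D$, then \eqref{eq:home} and Lemma~\ref{lem:lip} give $g_z^{\pm}(v)\le2\rho+2D\le3\rho$, and the answer is \textsc{Yes}.

Conversely, suppose the answer is \textsc{Yes}. Values below $4\rho$ are not truncated, so they are upper bounds on true distances. Hence $u$ is within $2\rho$ of $K_z$ in both directions, and $v$ is within $3\rho$. By Lemma~\ref{lem:core}(a),
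\[
r(u,v)\le2(5\rho+4L\Delta)=O(k\rho)=O(k^2\log k)\cdot D .
\]
With Lemma~\ref{lem:core-obl} the bound is $2(5\rho+4\Delta)=O(k\log k)\cdot D$.
\end{proof}

\subsection{Update time}\label{sec:time}

We first bound the total size of the clusters, and then the number of phases.

\begin{lemma}\label{lem:size}
The sum of $n_X$ over all clusters ever created is at most $(k+1)N^{1+1/k}$.
\end{lemma}

\begin{proof}
The kernels removed from a cluster $X$ are disjoint. By (S2), its children $R$ therefore satisfy $\sum_Rn_R^{1+1/k}\le n_X^{1+1/k}$. So each generation of clusters has total size at most $N^{1+1/k}$. A child has $1\le n_R\le n_X/b$, and $N\le b^k$, so there are at most $k+1$ generations.
\end{proof}

Fix a phase of a cluster $X$. Call a vertex $x$ of $H$ \emph{heavy} if at least $n/(2b)$ vertices $y$ satisfy $\db_0(x,y)\le3\rho$. For vertices $v,x$ of $H$ put
\[
M(v,x)=\{y: d_0(v,y)\le\rho\ \text{ and }\ d_0(x,y)>3\rho\}.
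\]
The phase is \emph{good} if the following three conditions hold.
\begin{enumerate}[(G1)]
\item For all $v,x$ with $|M(v,x)|\ge n/(8b)$, the set $M(v,x)$ contains a sample from $Z$.
\item Every heavy vertex $x$ has a sample $z\in Z$ with $\db_0(x,z)\le3\rho$.
\item The event of Lemma~\ref{lem:core}(b) holds for every core of the phase.
\end{enumerate}

\begin{lemma}\label{lem:good}
Conditioned on everything before it, a phase is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
Conditions (G1) and (G2) ask that $Z$ hit at most $2N^2$ sets, each of size at least $n/(8b)$. These sets are fixed before $Z$ is drawn. Each is missed with probability at most $e^{-q/(8b)}\le(4N)^{-3}$, so both conditions hold with probability at least $31/32$.

Now fix one core $K_z$. The rest of the data structure accesses it only through the set $K_z$ and the abort signal, and an abort ends the phase. So the real adversary and the rest of the data structure, with their independent random bits, together form an adversary in the sense of Lemma~\ref{lem:core}. In the oblivious case, the deletions offered to $H$ are determined before the core is initialized, so Lemma~\ref{lem:core-obl} applies. Hence (G3) fails with probability at most $q\delta\le1/8$.
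\end{proof}

The next lemma is where the outdated and the current parts of the filter work together. The outdated part shows that a large filtered ball consists mostly of vertices that were placed in cores. The current part shows that none of them is still in a core.

\begin{lemma}\label{lem:progress}
When a good phase ends, some active $z$ has more than $\zeta|C_z|^2$ far pairs in $C_z$.
\end{lemma}

\begin{proof}
By (G3) no core aborts, so the phase ends in (S1). Thus there is an uncovered vertex $v$ and a set $Q=B_i(v)$ with $i\le2p$ and $|Q|>n/b$. Every $x\in Q$ satisfies $d_0(v,x)\le\rho$, and $|\varphi(x)-\varphi(v)|\le2\rho$ for all $\varphi\in\Phi$.

Let $x\in Q$. If a sample $z$ has $d_0(v,z)\le\rho$, then $\varphi_z(x)\le3\rho$, and so $d_0(x,z)\le3\rho$. Hence $M(v,x)$ contains no sample, and (G1) gives $|M(v,x)|<n/(8b)<|Q|/8$. So fewer than $|Q|/8$ vertices $y\in Q$ have $d_0(x,y)>3\rho$.

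It follows that fewer than $|Q|^2/4$ ordered pairs in $Q$ have $\db_0(x,y)>3\rho$, and that fewer than $|Q|/2$ vertices $x\in Q$ have $|Q|/2$ or more such partners $y$. All other vertices of $Q$ are heavy. So $Q$ has more than $n/(2b)$ heavy vertices.

Let $x\in Q$ be heavy and take $z$ from (G2). By the triangle inequality, $C_z$ contains every $y$ with $\db_0(x,y)\le3\rho$. So $z$ is active and $x\in C_z$. Since $z$ does not cover $v$, one of $g_z^+(v)$ and $g_z^-(v)$ exceeds $2\rho$, and the same function is then positive at $x$. Both functions vanish on $K_z$, so $x\in C_z\setminus K_z$. We conclude that
\[
\sum_{z\text{ active}}|C_z\setminus K_z|>\frac n{2b}>q\delta n .
\]
Hence some active $z$ has $|C_z\setminus K_z|>\delta|C_z|$, and the lemma follows from (G3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Correctness is Lemma~\ref{lem:correct}, so it remains to bound the time. Fix a cluster $X$ and let $n=n_X$. Let $\Psi$ be the number of ordered pairs $x,y\in X$ with $\db_{G[X]}(x,y)\le\Delta$. This number is at most $n^2$ and never increases.

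All pairs in $C_z$ are counted by $\Psi$ at the start of the phase. A pair that is far in $H$ is no longer counted, because $G[X]$ is a subgraph of $H$. By Lemma~\ref{lem:progress}, each good phase that ends decreases $\Psi$ by more than $\zeta n^2/(4b^2)$. So there are at most $4b^2/\zeta+1$ good phases. By Lemma~\ref{lem:good}, the expected number of phases of $X$ is $O(b^2/\zeta)$, conditioned on everything before its creation.

A phase runs $2q$ static shortest path computations, at most $q$ cores, and at most $q$ further copies of Lemma~\ref{lem:set}. Together with the lists of covering samples, this costs $qn(b/\zeta)^{O(1)}N^{o(1)}$. A filtered ball is computed by Dijkstra's algorithm, testing each vertex that it encounters against the at most $3q$ functions in $\Phi$. Degrees are bounded, so a split that creates $R$ costs $O(pq\,n_R\log N)$, which we charge to $R$. The one search that ends the phase costs $O(pqn\log N)$. Each edge keeps a list of the clusters that contained it at their creation, so forwarding deletions costs $O(n)$ per cluster.

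Finally, $4^L\le4^k\le b^2$, so $1/\zeta=16b^2q^2\,4^{L+2}=b^{O(1)}\log^2N$. The expected cost of $X$ is therefore $n_Xb^{O(1)}N^{o(1)}$. The bound of Lemma~\ref{lem:size} holds in every execution, so the expected total time is $N^{1+1/k}b^{O(1)}N^{o(1)}=N^{1+O(1/k)+o(1)}$.
\end{proof}

\section{Applications}\label{sec:applications}

We now run Theorem~\ref{thm:scale} on every distance scale, first to answer roundtrip distance queries and then to maintain the girth.

\subsection{Roundtrip distance oracles}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:obl}]
Replace each vertex by a directed cycle of zero-weight edges with one node per incident edge, and attach each edge to its own nodes. An isolated vertex stays a single node. Represent each vertex by any one of its nodes. This preserves distances under deletions. The new graph has $N\le3m$ nodes, each incident with at most three edges. We may assume $N\ge16$.

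For each scale $\Lambda=2,4,8,\dots,2^{\lceil\log_2(2nW)\rceil}$, form a normalized graph as follows. Put $\eta=\Lambda/(2N)$, discard the edges of weight more than $\Lambda$, and replace each remaining weight $w$ by $\lfloor w/\eta\rfloor+1\le2N+1$. A shortest roundtrip has at most $2N$ edges. So if $r(u,v)\le\Lambda$, the new roundtrip distance is at most $4N$. Also, $\eta$ times a new distance is at least the old distance. Running Theorem~\ref{thm:scale} with $D=4N$ and independent randomness for each scale thus gives a test with
\begin{equation}\label{eq:test}
\textsc{No}\ \Longrightarrow\ r(u,v)>\Lambda,\qquad\qquad\textsc{Yes}\ \Longrightarrow\ r(u,v)\le2\alpha\Lambda .
\end{equation}

Consider a query with $u\ne v$. If the largest scale answers \textsc{No}, then $r(u,v)=\infty$. Otherwise, regard the scale $1$ as answering \textsc{No}, which is valid since $r(u,v)\ge2$. Do a binary search that keeps a lower scale answering \textsc{No} and an upper scale answering \textsc{Yes}; this does not require the answers to be monotone. After $O(\log\log(nW))$ tests we have $\Lambda/2<r(u,v)\le2\alpha\Lambda$ for some $\Lambda$, and we return $2\alpha\Lambda$. The stretch is $4\alpha$.

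Let $c$ be an integer constant such that Theorem~\ref{thm:scale} with parameter $k'$ takes time $N^{1+c/k'+o(1)}$. Use $k'=\min\{2ck,\lfloor\sqrt{\log_2N}\rfloor\}$. Since $N\le3n^2$, we have $N^{c/k'}\le n^{1/k+o(1)}$. Since $k'=O(k)$, the stretch is as claimed. There are $O(\log(nW))$ scales, which gives the total time $mn^{1/k+o(1)}\log W$.
\end{proof}

\subsection{Girth}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
The girth equals the minimum of $r(u,v)$ over the edges $(u,v)$, and these values never decrease. We keep a scale $\Lambda$, initially $2$, and a pointer into the list of initial edges. At the start and after each deletion, we advance the pointer as long as its edge is deleted or the test \eqref{eq:test} answers \textsc{No} for the endpoints of the edge. When the list is exhausted, we double $\Lambda$ and start over. If this happens at the largest scale, the graph is acyclic.

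When the pointer stops, the girth is at most $2\alpha\Lambda$. It is also greater than $\Lambda/2$: for $\Lambda=2$ this is trivial, and otherwise every edge was passed over at the previous scale. We output $2\alpha\Lambda$. The total number of tests is $O(m\log(nW))$.
\end{proof}

\begin{thebibliography}{HKMMS20}

\bibitem[Ber16]{Ber16}
A.~Bernstein. Maintaining shortest paths under deletions in weighted directed graphs. \emph{SIAM J. Comput.}, 2016.

\bibitem[BKM+22]{BKM22}
A.~Beimel, H.~Kaplan, Y.~Mansour, K.~Nissim, T.~Saranurak, and U.~Stemmer. Dynamic algorithms against an adaptive adversary: generic constructions and lower bounds. In \emph{STOC}, 2022.

\bibitem[BPS21]{BPS21}
A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. In \emph{FOCS}, 2021.

\bibitem[BPW20]{BPW20}
A.~Bernstein, M.~Probst Gutenberg, and C.~Wulff-Nilsen. Near-optimal decremental SSSP in dense weighted digraphs. In \emph{FOCS}, 2020.

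\bibitem[Che18]{Che18}
S.~Chechik. Near-optimal approximate decremental all pairs shortest paths. In \emph{FOCS}, 2018.

\bibitem[Chu21]{Chu21}
J.~Chuzhoy. Decremental all-pairs shortest paths in deterministic near-linear time. In \emph{STOC}, 2021.

\bibitem[CL26]{CL26}
S.~Chechik and G.~Lifshitz. Roundtrip all-pairs shortest paths in directed graphs. arXiv:2611.05311, 2026.

\bibitem[CLMW26]{CLMW26}
B.~Cui, H.~Li, X.~Miao, and H.~Wang. Partially dynamic single-source shortest paths in almost-linear time. arXiv:2610.07468, 2026.

\bibitem[CLRS20]{CLRS20}
S.~Chechik, Y.~P. Liu, O.~Rotem, and A.~Sidford. Constant girth approximation for directed graphs in subquadratic time. In \emph{STOC}, 2020.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[CW04]{CW04}
L.~J. Cowen and C.~G. Wagner. Compact roundtrip routing in directed networks. \emph{J. Algorithms}, 2004.

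\bibitem[DNR+09]{DNRRV09}
C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan. On the complexity of differentially private data release: efficient algorithms and hardness results. In \emph{STOC}, 2009.

\bibitem[FKS84]{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.

\bibitem[HKM+20]{HKMMS20}
A.~Hassidim, H.~Kaplan, Y.~Mansour, Y.~Matias, and U.~Stemmer. Adversarially robust streaming algorithms via differential privacy. In \emph{NeurIPS}, 2020.

\bibitem[HLS24]{HLS24}
B.~Haeupler, Y.~Long, and T.~Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^{\epsilon}$ worst-case update time. In \emph{FOCS}, 2024.

\bibitem[KRS26]{KRS26}
E.~Koveshi, L.~Roditty, and A.~Sapir. First near-additive all-pairs approximate shortest paths in decremental weighted graphs. arXiv:2611.04635, 2026.

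\bibitem[{\L}N22]{LN22}
J.~{\L}\k{a}cki and Y.~Nazari. Near-optimal decremental hopsets with applications. In \emph{ICALP}, 2022.

\bibitem[PRS+18]{PRSTV18}
J.~Pachocki, L.~Roditty, A.~Sidford, R.~Tov, and V.~Vassilevska Williams. Approximating cycles in directed graphs: fast algorithms for girth and roundtrip spanners. In \emph{SODA}, 2018.

\bibitem[RTZ08]{RTZ08}
L.~Roditty, M.~Thorup, and U.~Zwick. Roundtrip spanners and roundtrip routing in directed graphs. \emph{ACM Trans. Algorithms}, 2008.

\bibitem[RZ08]{RZ08}
L.~Roditty and U.~Zwick. Improved dynamic reachability algorithms for directed graphs. \emph{SIAM J. Comput.}, 2008.

\bibitem[RZ16]{RZ16}
D.~Russo and J.~Zou. Controlling bias in adaptive data analysis using information theory. In \emph{AISTATS}, 2016.

\bibitem[Sey95]{Sey95}
P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 1995.

\bibitem[TZ05]{TZ05}
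M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 2005.

\end{thebibliography}

\appendix

\section{Omitted Details}\label{app:omitted}

\subsection{Proof of Lemma~\ref{lem:set}}

Multiply all weights by $\mu=\lceil3/\epsilon\rceil$, and add a source with an edge of weight $1$ to each vertex of $A$. Removing a vertex from $A$ is then an edge deletion. If there are fewer edges than vertices, add dummy edges and delete them at once. Run Theorem~\ref{thm:sssp} with accuracy $\epsilon/3$ and divide its estimates by $\mu$. For the vertices of $A$, report $0$ instead. For $x\notin A$ we have $d=d_H(A,x)\ge1$, so the estimate lies between $d$ and
\[
(1+\epsilon/3)(d+1/\mu)\le(1+\epsilon/3)^2d\le(1+\epsilon)d .
\]
The distances $d_H(x,A)$ are handled in the same way in the reversed graph. \qed

\subsection{The information in one coin}

\begin{lemma}\label{lem:kl}
Let $h$ be as in Section~\ref{sec:core}, with $0<\lambda\le1$. If $|c-c'|\le1$, then
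\[
\KL\big(\Ber(h(c))\,\|\,\Ber(h(c'))\big)\le2\lambda^2h(c).
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=\ln(1+e^x)$, $x=-\lambda(c-5s/8)$ and $x'=-\lambda(c'-5s/8)$. Then $h(c)=\psi'(x)$ and $h(c')=\psi'(x')$. Expanding the definition of relative entropy and applying Taylor's theorem, the left side equals
\[
\psi(x')-\psi(x)-\psi'(x)(x'-x)=\tfrac12\,\psi''(\xi)\,(x'-x)^2
\]
for some $\xi$ between $x$ and $x'$. We have $\psi''=\psi'(1-\psi')\le\psi'$, so $\ln\psi'$ is $1$-Lipschitz. Since $|\xi-x|\le|x'-x|\le\lambda\le1$, it follows that $\psi''(\xi)\le\psi'(\xi)\le e\,\psi'(x)$. The left side is therefore at most $(e/2)\lambda^2h(c)$.
\end{proof}

\end{document}
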